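# The optimal accuracy of band-limited nonoscillatory phase functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bremer and Rokhlin proved that if the Liouville–Green potential $p$ of $y''+\lambda^2qy=0$ satisfies $|\hat p(\xi)|\le\Gamma e^{-\mu|\xi|}$, then Kummer's equation has a band-limited Schwartz approximate solution with exponential Fourier decay and residual $O(e^{-\mu\lambda})$. Under the same hypothesis we obtain the residual $O(\lambda^2e^{-4\mu\lambda})$, and we prove that both the exponent and the factor $\lambda^2$ are optimal. For bandwidth $\beta\lambda$ with $\beta<4$, the optimal order is $e^{-\beta\mu\lambda}$. The construction passes through the resonant frequency $2\lambda$. The final obstruction is the second harmonic of the reflected wave.

## 1. Introduction

### 1.1 The problem

Let $q$ be smooth and positive on $\mathbb R$. The substitution $x=\int_0^t\sqrt q$, $\varphi=q^{1/4}y$ turns $y''+\lambda^2qy=0$ into

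$$\varphi''+\left(\lambda^2+\tfrac14p(x)\right)\varphi=0,\qquad p=2\{t,x\},\tag{1}$$

where $\{t,x\}$ is the Schwarzian derivative. For a real function $\delta$ put

$$\alpha=\lambda\int_0^xe^{\delta/2},\qquad K[\delta]=\delta''-\tfrac14\delta'^2+4\lambda^2(e^\delta-1).$$

The function $\varphi_\delta=e^{-\delta/4+i\alpha}$ solves (1) with $p$ replaced by $K[\delta]$. Thus $\alpha$ is a phase function for (1) exactly when Kummer's equation $K[\delta]=p$ holds.

To each $\delta$ we associate

$$\sigma=\delta''+4\lambda^2\delta,\qquad \nu=K[\delta]-p,\qquad S[\delta]=\tfrac14\delta'^2-4\lambda^2(e^\delta-1-\delta).$$

We call $\nu$ the *residual*. By definition,

$$\sigma=S[\delta]+p+\nu.\tag{2}$$

If $\delta$ and $p$ lie in the Schwartz class $\mathcal S$, so do $\sigma$ and $\nu$. Moreover $\delta=T\sigma$, where $T$ is convolution with $\sin(2\lambda|x|)/(4\lambda)$. So (2) is the integral equation $\sigma=S[T\sigma]+p+\nu$ of [2].

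We write $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and say that $\delta$ has *bandwidth* $\Omega$ if $\hat\delta$ is supported in $[-\Omega,\Omega]$. Let

$$\mathcal P(\Gamma,\mu)=\{p\in\mathcal S\text{ real}:\ |\hat p(\xi)|\le\Gamma e^{-\mu|\xi|}\text{ for all }\xi\}.$$

The problem is to make $\|\nu\|_\infty$ small while $\hat\sigma$ decays exponentially, uniformly in $\lambda$.

### 1.2 Previous results

Heitman, Bremer and Rokhlin [1] obtained the residual $O(e^{-5\mu\lambda/6})$. The best result I know of is the following.

**Theorem (Bremer–Rokhlin [2, Theorem 12]).** *If $p\in\mathcal P(\Gamma,\mu)$ and $\lambda>2\max(\Gamma,1/\mu)$, there is $\delta\in\mathcal S$ of bandwidth $\sqrt2\lambda$ with*

$$|\hat\sigma(\xi)|\le\Big(1+\frac{2\Gamma}\lambda\Big)\Gamma e^{-\mu|\xi|},\qquad \|\nu\|_\infty\le\frac\Gamma{2\mu}\Big(1+\frac{4\Gamma}\lambda\Big)e^{-\mu\lambda}.$$

This is the theorem quoted in the later work [3, 4, 5].

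Related estimates are known without band limitation. Agocs and Barnett [6] and Arnold, Klein, Körner and Melenk [7] prove bounds $O(e^{-c\lambda})$ for optimally stopped WKB-type schemes with analytic coefficients. Under decay hypotheses in an unbounded complex domain, Nemes [8] bounds the $n$th WKB remainder by a multiple of $n!/(2r\lambda)^n$, for any $r$ less than the distance to the boundary. Optimal truncation then gives the exponential rate $e^{-2r\lambda}$. Borel summation [8, 9] gives exact solutions, but no Fourier bound on $\sigma$. Theorem 3 below shows that in general no exact solution satisfies such a bound.

The multiplier $1/(4\lambda^2-\xi^2)$ of $T$ is singular at $\pm2\lambda$. The constructions of [1, 2] cut off the spectrum below this resonance, and Theorem 3(a) shows that this cannot give better than $e^{-2\mu\lambda}$.

### 1.3 New results

The first result has explicit constants. With $\Omega=\sqrt2\lambda$ it improves both estimates of Bremer and Rokhlin, under a weaker hypothesis.

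**Theorem 1.** *Let $p\in\mathcal P(\Gamma,\mu)$, $\lambda\ge2\Gamma$ and $0<\Omega\le\frac85\lambda$. There is a real $\delta\in\mathcal S$ of bandwidth $\Omega$ with*

$$|\hat\sigma(\xi)|\le\Big(1+\frac\Gamma\lambda\Big)\Gamma e^{-\mu|\xi|},\qquad \|\nu\|_\infty\le\frac\Gamma{\pi\mu}\Big(1+\frac\Gamma\lambda\Big)e^{-\mu\Omega}.$$

The main theorem crosses the resonance. For $|\xi|\le4\lambda$ put

$$w(\xi)=\frac{1+4\mu\lambda}{1+\mu(4\lambda-|\xi|)}.$$

Then $1\le w(\xi)\le1+\mu|\xi|$, and $w(\xi)\le4/(4-\beta)$ when $|\xi|\le\beta\lambda$ with $\beta<4$.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds with $M=e^{C(1+\Gamma\mu)}$. Let $p\in\mathcal P(\Gamma,\mu)$, $\lambda>0$ and $0<\Omega\le4\lambda$. There is a real $\delta\in\mathcal S$ of bandwidth $\Omega$ such that:*

- **(a)** $\|\nu\|_\infty\le M\,\dfrac\Gamma\mu\,w(\Omega)^2e^{-\mu\Omega}$;
- **(b)** $|\hat\sigma(\xi)|\le(1+2\Gamma/\lambda)\,\Gamma e^{-\mu|\xi|}$ *for* $|\xi|\le\sqrt2\lambda$;
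- **(c)** $|\hat\sigma(\xi)|\le M\,\Gamma\,w(\xi)\,e^{-\mu|\xi|}$ *for* $|\xi|\le\Omega$;
- **(d)** $|\delta(x+is)|\le M\,\Gamma\mu\,\lambda^{-2}(\mu-|s|)^{-2}$ *for* $x\in\mathbb R$ *and* $|s|<\mu$.

*In particular, $\Omega=4\lambda$ gives*

$$\|\nu\|_\infty\le M\,\frac\Gamma\mu\,(1+4\mu\lambda)^2e^{-4\mu\lambda}.$$

The constant $C$ is not computed here. The theorem is informative when $\lambda$ exceeds an absolute multiple of $\max(\Gamma,1/\mu)$.

The lower bounds hold for a much larger class of functions. Fix $M_0>0$, independent of $\lambda$. Call a bounded real $\delta\in C^2(\mathbb R)$ *admissible* if $\sigma$ is the inverse Fourier transform of a function satisfying

$$|\hat\sigma(\xi)|\le M_0e^{-3\mu|\xi|/4}.$$

The functions given by Theorems 1 and 2 are admissible once $M_0$ is large enough in terms of $\Gamma$ and $\mu$.

**Theorem 3.** *Fix $\Gamma,\mu,M_0>0$ and $\beta\in(0,4)$. There is $c>0$ such that the following hold for all large $\lambda$.*

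- **(a)** *There is $p\in\mathcal P(\Gamma,\mu)$ for which every admissible $\delta$ of bandwidth $\beta\lambda$ has $\|\nu\|_\infty\ge ce^{-\beta\mu\lambda}$.*
- **(b)** *There is $p\in\mathcal P(\Gamma,\mu)$ for which every admissible $\delta$, band-limited or not, has $\|\nu\|_\infty\ge c\lambda^2e^{-4\mu\lambda}$.*
- **(c)** *The conclusion of (b) also holds for a single $p\in\mathcal S$, independent of $\lambda$, with $\hat p(\xi)=O\big((1+|\xi|)e^{-\mu|\xi|}\big)$.*

*In each case $p$ arises from a smooth positive coefficient $q$ on $\mathbb R$.*

Together, Theorems 2 and 3 determine the optimal order. For $M_0$ large enough, as $\lambda\to\infty$,

$$\sup_{p\in\mathcal P(\Gamma,\mu)}\ \inf_{\substack{\delta\text{ admissible}\\ \text{bandwidth }\beta\lambda}}\|\nu\|_\infty\ \asymp\ \begin{cases}e^{-\beta\mu\lambda},&0<\beta<4,\\ \lambda^2e^{-4\mu\lambda},&4\le\beta\le\infty.\end{cases}$$

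The barrier at $4$ is caused by the pointwise bound on $\hat\sigma$. It disappears if one asks only for the strip bound (d). That bound still makes the Chebyshev coefficients of $\delta$ on a fixed interval decay geometrically, uniformly for large $\lambda$.

**Theorem 4.** *For every $N\ge2$ there is $C_N$ such that the following holds with $M=e^{C_N(1+\Gamma\mu)}$. If $p\in\mathcal P(\Gamma,\mu)$ and $0<\Omega\le2N\lambda$, there is a real $\delta\in\mathcal S$ of bandwidth $\Omega$ that satisfies (d) and*

$$\|\nu\|_\infty\le M\,\frac\Gamma\mu\,(1+\mu\lambda)^2e^{-\mu\Omega}.$$

**Consequence for the differential equation.** Let $\varphi$ solve (1) with the same Cauchy data as $\varphi_\delta$ at $x_0$. Variation of constants gives, for $x\ge x_0$,

$$\Big|\frac{\varphi}{\varphi_\delta}(x)-1\Big|\le\frac1{4\lambda}\int_{x_0}^x|\nu|\,e^{-\delta/2}\,\Big|\frac\varphi{\varphi_\delta}\Big|.$$

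By Gronwall's inequality, Theorem 2 represents solutions on a fixed interval with relative error $O(\lambda e^{-4\mu\lambda})$. The error stated in [2] is $O(\lambda^{-1}e^{-\mu\lambda})$.

**Sources of the methods.** Section 3 uses the band-limited equation of [1, 2]. Section 4 uses three classical devices: the Riccati equation for the local reflection coefficient, an integrating factor, and a small absorption. The example for Theorem 3(b) is a truncated potential of von Neumann–Wigner type [10]. The only non-textbook result used without proof is a reflection formula from [11], and it enters only in Theorem 3(c).

## 2. Preliminaries

Replacing $\delta(x),\,p(x),\,\lambda,\,\Omega,\,\Gamma$ by $\delta(\mu x),\,\mu^2p(\mu x),\,\mu\lambda,\,\mu\Omega,\,\mu\Gamma$ reduces all statements to the case $\mu=1$. From now on,

$$\mu=1,\qquad k=2\lambda.$$

### Norms

For $s\ge0$ put

$$A_s(f)=\frac1{2\pi}\int e^{s|\xi|}|\hat f(\xi)|\,d\xi,\qquad B_s(f)=\operatorname*{ess\,sup}_\xi\,e^{s|\xi|}|\hat f(\xi)|.$$

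Constants are allowed in $A_s$, with $A_s(1)=1$. Both norms increase with $s$ and are invariant under complex conjugation. The convolution theorem and direct integration give

$$A_s(fg)\le A_s(f)A_s(g),\qquad B_s(fg)\le B_s(f)A_s(g),\qquad A_s(f)\le\frac{B_1(f)}{\pi(1-s)}\quad(s<1).$$

Fourier inversion gives

$$|f(x\pm is)|\le A_s(f),\qquad \|f\|_\infty+k^{-1}\|f'\|_\infty\le A_{1/k}(f).$$

### The Riccati form

Put $P[W]=2ikW'+k^2(W^2-1)$. Direct computation gives

$$P\Big[e^{\delta/2}-\frac{i\delta'}{2k}\Big]=K[\delta],\qquad P\Big[\frac{1-z}{1+z}\Big]=-4ik\,\frac{z'-ikz}{(1+z)^2}.\tag{3}$$

For real $\delta$, define $z=z_\delta$ by

$$\frac{1-z}{1+z}=e^{\delta/2}-\frac{i\delta'}{2k}.$$

The right side has positive real part, so $|z|<1$. By (3),

$$z'=ikz+\frac{iK[\delta]}{4k}(1+z)^2.\tag{4}$$

We recover $\delta$ as $F(z_\delta)$, where

$$F(z)=2\log\operatorname{Re}\frac{1-z}{1+z}=-2z-2\bar z+Q(z),$$

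$$Q(z)=2\log(1-|z|^2)+H(z)+\overline{H(z)},\qquad H(z)=2z-2\log(1+z).$$

Here $Q$ is a power series in $z,\bar z$ with bounded coefficients and no terms of degree less than two.

**Lemma 1.** *If $A_s(f),A_s(g)\le\frac14$, then, with an absolute constant $C$,*

$$\begin{aligned}
A_s(F(f))&\le CA_s(f),\\
B_s\big(Q(f)-Q(g)\big)&\le C\big(A_s(f)+A_s(g)\big)B_s(f-g),\\
B_s\big(Q(f+g)-Q(f)-Q(g)\big)&\le CB_s(f)A_s(g).
\end{aligned}$$

*Proof.* There are $n+1$ monomials of degree $n$. Each contributes to the three left sides at most a bounded multiple of, respectively,

$$A_s(f)^n,\qquad n\max(A_s(f),A_s(g))^{n-1}B_s(f-g),\qquad 2^n4^{2-n}B_s(f)A_s(g).$$

Sum over $n\ge1$ in the first case and over $n\ge2$ in the others. ∎

## 3. Below the resonance

**Lemma 2.** *Let $p\in\mathcal P(\Gamma,1)$ and $k\ge4\Gamma$. Let $\chi$ be smooth and even, with $0\le\chi\le1$ and support in $[-\frac45k,\frac45k]$. There are real $\delta,f\in\mathcal S$ with*

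$$\hat\delta=\frac{\chi\hat f}{k^2-\xi^2},\qquad \hat\sigma=\chi\hat f,\qquad \hat\nu=(\chi-1)\hat f,\qquad B_1(f)\le\Big(1+0.77\,\frac\Gamma\lambda\Big)\Gamma.$$

*Proof.* Let $T_\chi$ be the Fourier multiplier $\chi(\xi)/(k^2-\xi^2)$. Then

$$k^2B_1(T_\chi f)\le\frac{25}9B_1(f),\qquad A_1(T_\chi f)\le\frac{\log9}{2\pi k}B_1(f)\le\frac{0.35}kB_1(f).\tag{5}$$

Differentiating $T_\chi f$ multiplies either norm by at most $0.8k$.

Consider real functions $f_1,f_2$ in the ball $B_1(f)\le m$, where $m=\frac32\Gamma\le\frac38k$. Put $\delta_j=T_\chi f_j$ and $r=0.35m/k$. Then $A_1(\delta_j)\le r<0.132$, so $e^r-1\le1.07r$. We have

$$S[\delta_1]-S[\delta_2]=\tfrac14(\delta_1'+\delta_2')(\delta_1'-\delta_2')-k^2(\delta_1-\delta_2)\int_0^1\big(e^{t\delta_1+(1-t)\delta_2}-1\big)\,dt.$$

Therefore

$$B_1(S[\delta_1]-S[\delta_2])\le(0.32+1.07)\,r\cdot\tfrac{25}9B_1(f_1-f_2)\le0.51\,B_1(f_1-f_2).$$

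Since $e^r-1-r\le\frac r2(e^r-1)$, we also have

$$B_1(S[\delta_1])\le(0.16+0.535)\,r\cdot\tfrac{25}9m\le0.77\,\Gamma^2/\lambda\le\Gamma/2.$$

So $f\mapsto p+S[T_\chi f]$ is a contraction of the ball. Let $f$ be its fixed point and put $\delta=T_\chi f$. By (2), $\nu=\sigma-f$, and the stated formulas and bound follow.

It remains to prove that $\delta\in\mathcal S$. We have $\delta=J*(p+S[\delta])$, where $J\in\mathcal S$ is the kernel of $T_\chi$. By the Riemann–Lebesgue lemma,

$$a(X)=\sup_{|x|\ge X}\big(|\delta|+|\delta'|\big)\to0\quad\text{as }X\to\infty.$$

Splitting the convolution at radius $X$ gives $a(2X)\le C'a(X)^2+C_nX^{-n}$ for every $n$. Hence $b(X)=X^na(X)$ satisfies $b(2X)\le\frac12b(X)+2^nC_n$ for large $X$, and so is bounded.

Thus $f=p+S[\delta]$ decays faster than any power, and so does each $\delta^{(j)}=J^{(j)}*f$. So $\delta\in\mathcal S$, and then $f\in\mathcal S$. ∎

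**Proof of Theorem 1.** Apply Lemma 2 with $\chi$ supported in $[-\Omega,\Omega]$. The bound on $\hat\sigma$ follows, and

$$\|\nu\|_\infty\le\Big(1+0.77\frac\Gamma\lambda\Big)\frac\Gamma{2\pi}\int(1-\chi)e^{-|\xi|}\,d\xi.$$

By the choice of $\chi$, the integral can be made arbitrarily close to $2e^{-\Omega}$. ∎

## 4. Through the resonance: proof of Theorems 2 and 4

Fix $N\ge2$ and $\Omega\le Nk$. For Theorem 2, take $N=2$. In this section all constants depend only on $N$, and

$$X\preceq Y\quad\text{means}\quad X\le e^{C(1+\Gamma)}Y.$$

In particular $\Gamma\preceq1$.

We will choose two large constants, first $C_1$ and then $C_2$. If $k<C_2(1+\Gamma)$, then $\delta=0$ satisfies both theorems, because $\|p\|_\infty\le\Gamma\le e^{NC_2(1+\Gamma)}\Gamma e^{-\Omega}$.

So assume $k\ge C_2(1+\Gamma)$. The implied constants below do not depend on $C_2$. Put

$$\gamma=e^{-(N-1/2)k},\qquad \tau=1-\frac{C_1(1+\Gamma)}k.$$

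We may assume $k\ge4$ and $\frac12\le\tau\le1-\frac1k$. Note that $e^{-\tau|\xi|}\preceq e^{-|\xi|}$ for $|\xi|\le Nk$.

Let $G_\omega=(\frac d{dx}+\gamma-i\omega)^{-1}$ be the Fourier multiplier $1/(\gamma+i(\xi-\omega))$. The next lemma shows that the exponentially small damping $\gamma$ costs only a factor $k$.

**Lemma 3.** *For $s\ge0$ and $\omega\in\mathbb R$,*

$$A_s(G_\omega(fg))\le Ck\,B_{s+1/k}(f)\,A_s(g).$$

*Proof.* We have

$$e^{s|\xi|}|\widehat{fg}(\xi)|\le\frac{B_{s+1/k}(f)}{2\pi}\int e^{-|\xi-\xi'|/k}\,e^{s|\xi'|}\,|\hat g(\xi')|\,d\xi',$$

with the obvious reading if $\hat g$ has a point mass at $0$. Splitting at $|\xi-\omega|=k$ gives, uniformly in $\xi'$,

$$\int\frac{e^{-|\xi-\xi'|/k}}{|\gamma+i(\xi-\omega)|}\,d\xi\le2\operatorname{arsinh}\frac k\gamma+2\le Ck.$$

The lemma follows by Fubini's theorem. ∎

### Step 1. The low frequencies

Apply Lemma 2 with $\chi=1$ on $[-\frac34k,\frac34k]$, and call the resulting functions $\delta_1,\sigma_1,\nu_1$. Then $\hat\nu_1$ vanishes on that interval, and

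$$B_1(\sigma_1)\le(1+\Gamma/\lambda)\Gamma,\qquad B_s(\nu_1)\le2\Gamma e^{-\frac34(1-s)k}\quad(0\le s\le1).\tag{6}$$

Put $W_1=e^{\delta_1/2}-i\delta_1'/(2k)$. By (5), $A_1(W_1-1)\le C\Gamma/k$ and $B_1(W_1-1)\le C\Gamma/k^2$. For large $C_2$, the Schwartz function

$$z_1=z_{\delta_1}=\sum_{n\ge1}\Big(\frac{1-W_1}2\Big)^n$$

therefore satisfies

$$A_1(z_1)\le\tfrac18,\qquad B_1(z_1)\le C\Gamma/k^2.\tag{7}$$

### Step 2. A damped correction

Put

$$V=\frac{p(1+z_1)}{2k},\qquad \Phi=G_0V\in\mathcal S.$$

Then $B_1(V)\le\Gamma/k$. Lemma 3 with $g=1$ and the definition of $G_0$ give

$$A_{1-1/k}(\Phi)\le C\Gamma,\qquad \Phi'=V-\gamma\Phi,\qquad B_1(\Phi')\le\Gamma/k.\tag{8}$$

Consider the map

$$\Lambda(v)=\frac i{4k}\,G_k\Big[p\,e^{i\Phi}v^2-\nu_1(1+z_1)^2e^{-i\Phi}\Big].$$

By Lemma 3 and (6)–(8), there is $E=e^{C_0(1+\Gamma)}$, with $C_0$ independent of $C_1$ and $C_2$, such that for $0\le s\le\tau$

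$$A_s(e^{\pm i\Phi})\le E,\qquad A_s(\Lambda(0))\le E\Gamma e^{-\frac34(1-s)k},$$

$$A_s(\Lambda(v)-\Lambda(\tilde v))\le E\,A_s(v+\tilde v)\,A_s(v-\tilde v).$$

Put $r=2E\Gamma e^{-\frac34C_1(1+\Gamma)}$, so that $A_\tau(\Lambda(0))\le r/2$. Fix $C_1$ so large that $Er\le\frac18$ for every $\Gamma>0$. Then $\Lambda$ is a contraction of the ball $A_\tau(v)\le r$.

Its fixed point $v$ satisfies $A_s(v)\le A_s(\Lambda(0))+\frac18A_s(v)$ for all $0\le s\le\tau$. Hence $u=e^{i\Phi}v$ obeys

$$A_\tau(u)\le\tfrac18,\qquad A_s(u)\preceq\Gamma e^{-\frac34(1-s)k}\quad(0\le s\le\tau).\tag{9}$$

It solves

$$u'+(\gamma-ik)u=g,\qquad g:=i\Phi'u+\frac i{4k}\Big(pu^2-\nu_1(1+z_1)^2\Big).\tag{10}$$

All derivatives of $u$ are bounded, so $g\in\mathcal S$ and $u=G_kg\in\mathcal S$. From (6)–(9),

$$B_\tau(g)\le\Gamma/k,\qquad B_0\Big(g+\frac{i\nu_1}{4k}\Big)\preceq\frac{\Gamma^2}ke^{-3k/4},\qquad B_0(g)\preceq\frac\Gamma ke^{-3k/4}.\tag{11}$$

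### Step 3. An almost exact solution

Put

$$z=z_1+u,\qquad \delta_*=F(z),\qquad \sigma_*=\delta_*''+k^2\delta_*.$$

Then $A_\tau(z)\le\frac14$, and $\delta_*$ is a real Schwartz function. By Lemma 1, $A_\tau(\delta_*)\le C$. Lemma 1, (7) and (9) also give

$$A_s(\delta_*)\preceq\frac\Gamma{k^2(1-s)}+\Gamma e^{-\frac34(1-s)k}\preceq\frac\Gamma{k^2(1-s)^2}\qquad(0\le s\le\tau).\tag{12}$$

Add (10) to equation (4) for $z_1$, and use $\Phi'=V-\gamma\Phi$. This gives

$$z'=ikz+\frac{ip}{4k}(1+z)^2-\gamma(1+i\Phi)u.$$

By (3), the function $W=(1-z)/(1+z)$ satisfies $P[W]=p+\rho$, where

$$\rho=\frac{4ik\gamma(1+i\Phi)u}{(1+z)^2},\qquad A_{1/k}(\rho)\preceq k\gamma\,\Gamma e^{-3k/4}\preceq\Gamma e^{-Nk}.$$

The error $\rho$ is complex, so it must be converted into a residual for Kummer's equation. Since $\operatorname{Re}W=e^{\delta_*/2}$, the imaginary part of $P[W]=p+\rho$ says that

$$e^{\delta_*/2}-\frac{i\delta_*'}{2k}=W-i\varepsilon,\qquad \varepsilon:=\frac{e^{-\delta_*/2}\operatorname{Im}\rho}{2k^2}.$$

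Applying $P$ and using (3), we get

$$K[\delta_*]-p=\rho+2k\varepsilon'-2ik^2W\varepsilon-k^2\varepsilon^2.$$

Now $A_{1/k}(\varepsilon)\preceq k^{-2}\Gamma e^{-Nk}$ and $|W|\le2$. Therefore

$$\|K[\delta_*]-p\|_\infty\preceq\Gamma e^{-Nk}.\tag{13}$$

### Step 4. Pointwise Fourier bounds

In this step $N=2$, so $\gamma=e^{-3k/2}$. We prove

$$|\hat\sigma_*(\xi_0)|\preceq\frac{\Gamma k}{2k-|\xi_0|}\,e^{-|\xi_0|}\qquad(|\xi_0|<2k),\tag{14}$$

$$|\hat\sigma_*(\xi_0)-\hat\sigma_1(\xi_0)|\le\frac{\Gamma^2}\lambda\,e^{-|\xi_0|}\qquad(|\xi_0|\le k/\sqrt2).\tag{15}$$

We have $\delta_*-\delta_1=-2u-2\bar u+Q(z)-Q(z_1)$, and (10) gives $|\xi-k|\,|\hat u(\xi)|\le|\hat g(\xi)|$. So for $|\xi_0|<2k$,

$$|\hat\sigma_*(\xi_0)-\hat\sigma_1(\xi_0)|\le6k\big(|\hat g(\xi_0)|+|\hat g(-\xi_0)|\big)+3k^2\big|\widehat{Q(z)}(\xi_0)-\widehat{Q(z_1)}(\xi_0)\big|.\tag{16}$$

Fix $\xi_0$ and put $\ell=(2k-|\xi_0|)/32\le k/16$. Split $u=u^\sharp+u^\flat$, where $\widehat{u^\sharp}$ is the restriction of $\hat u$ to $[k-\ell,k+\ell]$. Both pieces satisfy (9). Their Fourier transforms are bounded and integrable, so all the products below have continuous Fourier transforms. By (10) and (11),

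$$B_s(u^\flat)\le\frac{B_s(g)}\ell,\qquad \int\big|\widehat{u^\sharp}\big|^2\le\frac{\Gamma^2}{k^2}\,e^{-2\tau(k-\ell)}\,\frac\pi\gamma.\tag{17}$$

*The resonant part.* The Fourier transform of $|u^\sharp|^2$ is supported in $[-2\ell,2\ell]$ and is bounded by $\frac1{2\pi}\int|\widehat{u^\sharp}|^2$. Thus

$$B_\tau(|u^\sharp|^2)\le\frac{\Gamma^2}{k^2}\,e^{4\ell-2\tau k+3k/2}\preceq\frac{\Gamma^2}{k^2}\,e^{-k/4}.$$

Expanding the logarithm gives the same bound for $B_\tau(\log(1-|u^\sharp|^2))$.

The series $H$ contains only powers of degree at least two. So $H(u^\sharp)$ and its conjugate have spectrum in $\{|\xi|\ge2k-2\ell\}$, a set that excludes $\xi_0$. Hence

$$k^2\big|\widehat{Q(u^\sharp)}(\xi_0)\big|\preceq\Gamma^2e^{-k/4}e^{-|\xi_0|}.\tag{18}$$

*Proof of (14).* By Lemma 1, (7), (11) and (17),

$$B_\tau\big(Q(z)-Q(u^\sharp)\big)+B_\tau(Q(z_1))\le C\big(B_\tau(z_1)+B_\tau(u^\flat)\big)\le\frac{C\Gamma}{k\ell}.$$

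Insert this, (18) and $B_\tau(g)\le\Gamma/k$ into (16). Together with (6), this gives (14).

*Proof of (15).* Now $\ell\ge k/32$ and $\hat\nu_1(\pm\xi_0)=0$. So (11) gives

$$k|\hat g(\pm\xi_0)|\preceq\Gamma^2e^{-3k/4}.$$

Write

$$Q(z)-Q(z_1)-Q(u^\sharp)=\big[Q(z)-Q(z_1+u^\sharp)\big]+\big[Q(z_1+u^\sharp)-Q(z_1)-Q(u^\sharp)\big].$$

By Lemma 1, (7), (9), (11) and (17), its $B_0$ norm is at most

$$C\big(A_0(z_1)+A_0(u)\big)B_0(u^\flat)+CB_0(z_1)A_0(u)\preceq\frac{\Gamma^2}{k^2}e^{-3k/4}.$$

Since $\frac34-\frac1{\sqrt2}>\frac1{25}$, (16) and (18) give

$$|\hat\sigma_*(\xi_0)-\hat\sigma_1(\xi_0)|\preceq\Gamma^2e^{-k/25}e^{-|\xi_0|}.$$

For $k\ge C_2(1+\Gamma)$ with $C_2$ large, this implies (15).

### Step 5. Band-limiting

Let $\chi_\Omega$ be smooth and even, with values in $[0,1]$, equal to $1$ for $|\xi|\le\Omega-2$ and to $0$ for $|\xi|\ge\Omega-1$. If $\Omega\le2$, take $\chi_\Omega=0$. Define

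$$\hat\delta=\chi_\Omega\hat\delta_*,\qquad h=\delta_*-\delta.$$

Then $\delta$ is real, Schwartz and of bandwidth $\Omega$. Also $\hat\sigma=\chi_\Omega\hat\sigma_*$ and $A_s(\delta)\le A_s(\delta_*)$.

*The strip bound.* For $|s|\le\tau$, (d) follows from (12). For $\tau<|s|<1$, it follows from

$$A_{|s|}(\delta)\le e^{(1-\tau)\Omega}A_\tau(\delta)\preceq\frac{\Gamma}{k^2(1-\tau)^2}\le\frac\Gamma{k^2(1-|s|)^2}.$$

*The Fourier bounds.* When $N=2$, (b) follows from (6) and (15). Statement (c) follows from (14), because $2k-|\xi|\ge1$ on the support of $\chi_\Omega$.

*The residual.* By (12), $A_\tau(\delta_*)\preceq\Gamma$. For $j=0,1,2$, the function $(k+|\xi|)^je^{-\tau|\xi|}$ decreases in $|\xi|$. Hence

$$\int_{|\xi|\ge b}(k+|\xi|)^j|\hat\delta_*|\,d\xi\preceq\Gamma k^je^{-b}\qquad(b\le Nk).\tag{19}$$

In particular $\|h\|_\infty+k^{-1}\|h'\|_\infty\preceq\Gamma e^{-\Omega}$. With (12), this gives

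$$\|S[\delta_*]-S[\delta]\|_\infty\le Ck^2A_{1/k}(\delta_*)\big(\|h\|_\infty+k^{-1}\|h'\|_\infty\big)\preceq\Gamma e^{-\Omega}.$$

We have the identity

$$\nu=(K[\delta_*]-p)+(S[\delta_*]-S[\delta])+(\sigma-\sigma_*).$$

So (13) yields

$$\|\nu\|_\infty\preceq\Gamma e^{-\Omega}+\int_{|\xi|\ge\Omega-2}|\hat\sigma_*|\,d\xi.\tag{20}$$

By (19) with $j=2$, the integral is $\preceq\Gamma k^2e^{-\Omega}$. This proves Theorem 4.

For Theorem 2(a), put $d=1+2k-\Omega$ and split the integral in (20) at

$$b=2k-d/2=\Omega-1+d/2.$$

Use (14) for $|\xi|\le b$ and (19) for $|\xi|\ge b$. This gives

$$\|\nu\|_\infty\preceq\Gamma e^{-\Omega}\Big(1+\frac kd+k^2e^{-d/2}\Big)\preceq\Gamma\,w(\Omega)^2e^{-\Omega},$$

since $w(\Omega)=(1+2k)/d\ge1$. ∎

## 5. Optimality: proof of Theorem 3

In this section $k$ is large, and constants may depend on $\Gamma$, $M_0$ and $\beta$. Enlarging $M_0$ only strengthens the theorem. So we may assume that every potential considered satisfies $|\hat p|\le M_0e^{-3|\xi|/4}$.

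Fix a real even $\theta\in\mathcal S$ with

$$\theta(0)=1,\qquad\hat\theta\ge0,\qquad\hat\theta(0)>0,\qquad\operatorname{supp}\hat\theta\subset[-1,1].$$

For an admissible $\delta$, put $z=z_\delta$, $\zeta=e^{-ikx}z$ and $f=K[\delta]=p+\nu$. By (4),

$$\zeta'=\frac i{4k}\,f\,e^{-ikx}(1+z)^2,\qquad|\zeta'|\le|f|/k.\tag{21}$$

### 5.1 The second harmonic

**Lemma 4.** *Let $\delta$ be admissible, with $\|\nu\|_\infty\le1$. Then $\|z\|_\infty\le C/k$. Moreover, for all $x_0\in\mathbb R$ and $L\ge1$,*

$$k^2|z(x_0)|^2\le C\bigg(\|\nu\|_\infty+\frac1L\sup_{|\xi-2k|\le1}|\hat\sigma-\hat p|+\int\Big(\int_{x_0}^{x_0+Ls}|f|\Big)^2|\theta(s)|\,ds\bigg).$$

*Proof.* By (2), $\|S[\delta]\|_\infty\le C$. Since $\delta$ is bounded, there is a sequence along which $\delta\to\sup\delta$ and $\delta'\to0$: maximize $\delta(x)-\epsilon\sqrt{1+x^2}$ and let $\epsilon\to0$. The same holds for $\inf\delta$.

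Hence $k^2(e^m-1-m)\le C$ for $m=\sup\delta$ and for $m=\inf\delta$, so $\|\delta\|_\infty\le C/k$. The bound on $S[\delta]$ then gives $\|\delta'\|_\infty\le C$. Therefore $\|z\|_\infty\le C/k$.

By the definition of $z_\delta$, we have $S[\delta]=k^2\Sigma(z)$, where

$$\Sigma(z)=\operatorname{Re}\frac{4z}{(1+z)^2}+F(z)=-3z^2-3\bar z^2-2|z|^2+O(|z|^3).$$

Put $z_0(x)=\zeta(x_0)e^{ikx}$ and $\Delta=|z-z_0|$. The function $\Sigma$ is smooth near $0$ and vanishes there to second order. This and (21) give

$$|\Sigma(z)-\Sigma(z_0)|\le C\big(|z(x_0)|+\Delta\big)\Delta,\qquad k\Delta(x)\le\Big|\int_{x_0}^x|f|\Big|.\tag{22}$$

Let

$$\phi(x)=\frac{\theta((x-x_0)/L)}{L\hat\theta(0)},\qquad I=\int S[\delta]\,e^{-2ikx}\phi\,dx.$$

Then $\int\phi=1$, $\|\phi\|_{L^1}\le C$, and $\hat\phi$ is supported in $[-1/L,1/L]$. By (2) and Parseval's identity,

$$|I|\le C\|\nu\|_\infty+\frac CL\sup_{|\xi-2k|\le1}|\hat\sigma-\hat p|.$$

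The function $\Sigma(z_0)$ is smooth and periodic, with frequencies in $k\mathbb Z$. So $\int\Sigma(z_0)e^{-2ikx}\phi$ equals its Fourier coefficient at $2k$, which is $-3\zeta(x_0)^2+O(|\zeta(x_0)|^3)$. For large $k$, (22) therefore gives

$$\begin{aligned}2k^2|z(x_0)|^2&\le|I|+Ck^2\int\big(|z(x_0)|\Delta+\Delta^2\big)|\phi|\\&\le|I|+k^2|z(x_0)|^2+C\int(k\Delta)^2|\phi|.\end{aligned}$$

The lemma follows from the bound on $k\Delta$ in (22). ∎

### 5.2 Realizing potentials by coefficients

Let $\eta$ be real, smooth and bounded. Then $t(x)=\int_0^xe^{-2\eta}$ is a diffeomorphism of $\mathbb R$. The coefficient $q(t(x))=e^{4\eta(x)}$ has Liouville variable $x$ and potential

$$p=2\{t,x\}=-4(\eta''+\eta'^2).\tag{23}$$

Suppose that $p_0\in\mathcal S$ is real and

$$|\hat p_0(\xi)|\le\tfrac12\Gamma e^{-|\xi|},\qquad\operatorname{supp}\hat p_0\subset\{\xi:\ \big||\xi|-\omega\big|\le1\}.\tag{24}$$

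Take $\hat\eta=\hat p_0/(4\xi^2)$, so that (23) becomes $p=p_0-4\eta'^2$. The Fourier transform of $\eta'^2$ is supported in $|\xi|\le2\omega+2$ and is bounded by $C\omega^{-2}e^{-2\omega}$. For large $\omega$ it follows that

$$p\in\mathcal P(\Gamma,1),\qquad\|p-p_0\|_\infty\le Ce^{-2\omega}.$$

Admissibility does not involve the potential. So it suffices to prove (a) for a potential $p_0$ satisfying (24) with $\omega\ge\beta\lambda$, and (b) for one with $\omega=k$. In both cases $e^{-2\omega}$ is negligible compared with the claimed lower bound.

### 5.3 Proof of (a)

Let $\Omega=\beta\lambda$. Choose $\omega\in\{\Omega+2,\Omega+6\}$ at distance at least $2$ from $k\mathbb Z$. For a small fixed $c_0>0$, the potential

$$p_0=c_0e^{-\omega}\theta(x)\cos\omega x$$

satisfies (24).

Let $\delta$ be admissible and of bandwidth $\Omega$. We may assume $\|\nu\|_\infty\le e^{-\Omega}$, so that $\|f\|_\infty\le Ce^{-\Omega}$. Both $\hat\sigma$ and $\hat p_0$ vanish on $[2k-1,2k+1]$. Lemma 4 with $L=1$ gives $k^2\|z\|_\infty^2\le Ce^{-\Omega}$. By (22) with $x_0=0$,

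$$|S[\delta]-k^2\Sigma(z_0)|\le Ce^{-3\Omega/2}|x|.$$

Integrate (2) against $\theta(x)e^{-i\omega x}$. The spectra of $\sigma$ and $\Sigma(z_0)$ miss $[\omega-1,\omega+1]$, so these two functions contribute nothing. We obtain

$$\|\theta\|_{L^1}\|\nu\|_\infty\ge\tfrac12c_0e^{-\omega}\int\theta^2-Ce^{-3\Omega/2}\ge ce^{-\Omega}.\qquad∎$$

### 5.4 Proof of (b)

Put

$$L_1=e^{3k/5},\qquad L_2=e^{4k/5},\qquad \psi(x)=\frac{\theta(x/L_2)-\theta(x/L_1)}x\in\mathcal S.$$

Then $i\hat\psi(\xi)=\int_{L_1\xi}^{L_2\xi}\hat\theta$. So $|\hat\psi|\le2\pi$, and $\hat\psi$ is supported in $[-1,1]$. From $|\theta(s)-1|\le C|s|$ and $|\theta(s)|\le C/|s|$ we get

$$\|\psi\|_\infty\le\frac C{L_1},\qquad\int_{L_1}^{L_2}\Big|\psi(x)-\frac1x\Big|\,dx\le C.\tag{25}$$

With $c_0=\Gamma/(2\pi e)$, the potential

$$p_0=c_0e^{-k}\psi(x)\cos kx$$

satisfies (24) with $\omega=k$.

Let $\delta$ be admissible. We may assume $\|\nu\|_\infty\le k^2e^{-2k}$, so that $\|f\|_\infty\le Ce^{-k}/L_1$. On $[2k-1,2k+1]$ we have $|\hat\sigma-\hat p_0|\le Ce^{-3k/2}$. Lemma 4 with $L=L_1$ gives

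$$k^2\|z\|_\infty^2\le C\big(\|\nu\|_\infty+e^{-2k}\big).\tag{26}$$

Now integrate (21) over $[L_1,L_2]$. The term $\nu$ contributes $O(L_2\|\nu\|_\infty)=O(e^{-k})$ to $\int fe^{-ikx}(1+z)^2$. Replacing $(1+z)^2$ by $1$ costs $O(e^{-k})$, because $\|z\|_\infty\le C/k$ and $\int_{L_1}^{L_2}|p_0|\le Cke^{-k}$. By (25),

$$\begin{aligned}-4ik\big(\zeta(L_2)-\zeta(L_1)\big)&=c_0e^{-k}\int_{L_1}^{L_2}\frac{1+e^{-2ikx}}{2x}\,dx+O(e^{-k})\\&=\frac{c_0}{10}\,ke^{-k}+O(e^{-k}).\end{aligned}$$

Hence $k\|z\|_\infty\ge cke^{-k}$. For large $k$, (26) gives $\|\nu\|_\infty\ge ck^2e^{-2k}$. ∎

### 5.5 Proof of (c)

We first bound the residual from below by the reflection probability. Let $p\in\mathcal S$ be a fixed real potential with $|\hat p|\le M_0e^{-3|\xi|/4}$. Constants may now also depend on $p$.

Let $\varphi$ be the solution of (1) with $\varphi\sim e^{-i\lambda x}$ as $x\to-\infty$. As $x\to+\infty$, it is asymptotic to a multiple of $e^{-i\lambda x}+Re^{i\lambda x}$, where $R=R(\lambda)$ is the reflection coefficient.

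The function $W=i\varphi'/(\lambda\varphi)$ satisfies $P[W]=p$. Constancy of the Wronskian gives $\operatorname{Re}W=|\varphi|^{-2}>0$. So $z_p=(1-W)/(1+W)$ has $|z_p|<1$, and $\zeta_p=e^{-ikx}z_p$ satisfies (21) with $f=p$ and $z=z_p$. Its limits are $\zeta_p(-\infty)=0$ and $\zeta_p(+\infty)=R$.

Let $\delta$ be admissible. We may assume $\|\nu\|_\infty\le L_2^{-2}=e^{-8k/5}$. Apply Lemma 4 with $x_0=\pm L_2$ and $L=L_1$. In its last term,

$$\Big|\int_{x_0}^{x_0+L_1s}|f|\Big|\le L_1|s|\,\|\nu\|_\infty+\int_{|x|\ge L_2/2}|p|+\|p\|_{L^1}\mathbf 1_{\{|s|\ge L_2/(2L_1)\}}.$$

Since $p$ and $\theta$ decay rapidly, that term is at most $C(L_1^2\|\nu\|_\infty^2+e^{-3k})$. Hence

$$k^2|z(\pm L_2)|^2\le C\big(\|\nu\|_\infty+e^{-21k/10}\big).$$

By (21),

$$|(\zeta-\zeta_p)'|\le k^{-1}\big(|p|\,|\zeta-\zeta_p|+|\nu|\big).$$

Gronwall's inequality on $[-L_2,L_2]$, with the rapid decay of $p$ outside this interval, gives

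$$k|R|\le C\big(k|z(L_2)|+k|z(-L_2)|+L_2\|\nu\|_\infty+e^{-3k}\big).$$

Squaring and using $L_2^2\|\nu\|_\infty\le1$, we conclude that

$$k^2|R(\lambda)|^2\le C\big(\|\nu\|_\infty+e^{-21k/10}\big).\tag{27}$$

Finally, take $p$ from (23) with $\eta'(x)=\operatorname{sech}(\pi x/2)$. The Fourier transforms of $\eta'$ and $\eta'^2$ are $2\operatorname{sech}\xi$ and $4\xi/(\pi\sinh\xi)$. So $\hat p=O((1+|\xi|)e^{-|\xi|})$.

By Khare and Sukhatme [11] (the case $A=0$ of their superpotential), the equation

$$-\varphi_{XX}+\big(b^2\operatorname{sech}^2X-b\operatorname{sech}X\tanh X\big)\varphi=\kappa^2\varphi$$

has reflection probability

$$|R|^2=\frac{\sinh^2\pi b}{\sinh^2\pi b+\cosh^2\pi\kappa}.$$

Our equation (1) has this form with $X=\pi x/2$, $b=2/\pi$ and $\kappa=k/\pi$. Thus $|R|^2\ge ce^{-2k}$, and (27) gives $\|\nu\|_\infty\ge ck^2e^{-2k}$ for large $k$. ∎
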